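\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}

\title[Principal frequencies and distance functions]{Generalized principal frequencies and distance functions: the sharp upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{46E35, 35J92, 35P30, 49Q10}
\keywords{Sobolev embeddings, Lane-Emden equation, torsional rigidity, distance function, ABP method.}

\begin{document}

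\begin{abstract}
For $1\le q<p<\infty$, we consider the product of the sharp Poincar\'e-Sobolev constant $\lambda_{p,q}$ and the $p$-th power of the $L^{pq/(p-q)}$ norm of the distance from the boundary. We prove that, among all open subsets of $\R^N$, it is maximal exactly for disjoint unions of balls. This gives the optimal form of an estimate by Brasco, Prinari and Zagati, in the whole range of exponents. The case $p=2$, $q=1$ proves a conjecture of Salakhudinov on the torsional rigidity, so far known for convex sets, in every dimension and with no assumption on the set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generalized principal frequencies}
Let $1\le q<p<\infty$ and let $\Omega\subsetneq\R^N$ be a non-empty open set. The completion $\mathcal{D}^{1,p}_0(\Omega)$ of $C_0^\infty(\Omega)$ in the norm $\|\nabla\psi\|_{L^p(\Omega)}$ embeds in $L^q(\Omega)$ precisely when
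\[
\lambda_{p,q}(\Omega)=\inf_{\psi\in C^\infty_0(\Omega)}\left\{\int_\Omega|\nabla\psi|^p\,dx\, :\, \|\psi\|_{L^q(\Omega)}=1\right\}
\]
is positive. The main result of Brasco, Prinari and Zagati \cite[Theorem 5.1]{BPZ2} compares this number with the distance $d_\Omega$ from $\partial\Omega$. It states that, if $\lambda_{p,q}(\Omega)>0$, then
\begin{equation}\label{old}
\lambda_{p,q}(\Omega)\left(\int_\Omega d_\Omega^{\frac{pq}{p-q}}\,dx\right)^{\frac{p-q}{q}}\le\lambda_{p,p}(B_1),
\end{equation}
where $B_1$ is the unit ball. It also states that the left-hand side has a positive lower bound independent of $\Omega$ when $p>N$, while no such bound exists for $p\le N$.

The proof of \eqref{old} uses, at each point, only the largest ball centered there. We want to find the best constant in this inequality, together with the sets which attain it.

\subsection{Main results}
We will prove (Theorem \ref{main}) that for every $N$, every $1\le q<p<\infty$ and every open set with $\lambda_{p,q}(\Omega)>0$
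\begin{equation}\label{new}
\lambda_{p,q}(\Omega)\left(\int_\Omega d_\Omega^{\frac{pq}{p-q}}\,dx\right)^{\frac{p-q}{q}}\le
\lambda_{p,q}(B_1)\left(\int_{B_1}(1-|x|)^{\frac{pq}{p-q}}\,dx\right)^{\frac{p-q}{q}}.
\end{equation}
{\it Equality holds if and only if each connected component of $\Omega$ is a ball}. The radii may differ from one component to another.

For $q=1$ the constant is explicit. In particular, the torsional rigidity $T(\Omega)=1/\lambda_{2,1}(\Omega)$ of any open set satisfies
\begin{equation}\label{torsion}
T(\Omega)\ge\frac{N+1}{2N}\int_\Omega d_\Omega^2\,dx.
\end{equation}
This constant stays above $1/2$, while the one given by \eqref{old} is of order $N^{-2}$.

\begin{rem}[Comparison with previous results, $p=2$ and $q=1$]
For simply connected planar sets, \eqref{torsion} was obtained with constant $1/4$ by Avkhadiev \cite{Av} and with $3/8$ by Salakhudinov \cite{Sa1}. The latter conjectured the value $3/4$ in \cite{Sa2}. Ba\~nuelos, van den Berg and Carroll \cite{BBC} obtained $1/(2N)$ for general open sets.

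The closest result to ours is due to Perelmuter \cite{Pe}, to whom we refer for this history. He proved \eqref{torsion} for bounded {\it convex} sets, with its equality case, and left the non-convex case as an open problem. His proof uses trial functions depending only on $d_\Omega$ and the Brunn-Minkowski inequality. Such functions cannot give the general result: they already fail for two disjoint balls of different radii.
\end{rem}

\begin{rem}[Comparison with previous results, general exponents]
Before \cite{BPZ2}, a non-sharp bound for $p=2$ was found by van den Berg \cite{vB}. On convex sets, Prinari and Zagati \cite{PZ} determined the {\it infimum} of the product in \eqref{new}, extending an inequality of Makai. Pisante and Prinari \cite{PP} proved that balls maximize $\lambda_{p,q}(\Omega)\,|\Omega|^{(p-q)/q}\,\|d_\Omega\|_{L^\infty}^p$ among convex sets. For $N\ge2$ and $(p,q)\neq(2,1)$, we are not aware of a previous proof of \eqref{new}, even for convex sets.

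We do not improve the lower bound of \cite{BPZ2} for $p>N$. To our knowledge, its sharp constant on general open sets is still unknown.
\end{rem}

The proof builds a trial function by solving an auxiliary quasilinear equation, whose coefficients are computed from the extremal function of the ball. A function $v$ solving this equation is estimated by following, for each point $y$, its minimum points on the growing balls $\overline{B_r(y)}$. The use of contact points and of the area formula comes from the Alexandrov-Bakelman-Pucci (ABP) method; see \cite{Ca} for its use in sharp geometric inequalities. The bound on the Jacobian along normal lines is the one of Heintze and Karcher \cite{HK}. The main difficulty is to show that the auxiliary equation is elliptic. This reduces to a monotonicity property of the radial solution, which is not explicit for general $q$.

\subsection{Plan of the paper}
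Section \ref{sec2} collects notation and known results. Section \ref{sec3} is devoted to the radial solution and to the monotonicity property just mentioned. In Section \ref{sec4} we introduce the auxiliary equation and estimate its solutions. Inequality \eqref{new} and its equality cases are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
For $N=1$ all components are intervals and \eqref{new} is an identity, by \eqref{additive} below. Thus we assume $N\ge2$. We set
\[
n=N-1,\qquad p'=\frac{p}{p-1},\qquad s=\frac{pq}{p-q},\qquad \alpha=\frac{p}{p-q},
\]
so that $s\ge p'>1$, $\alpha q=(\alpha-1)p=s$ and $\alpha(q-1)=s/p'-1$. We define
\[
\cJ(\psi)=\frac1q\int|\psi|^q\,dx-\frac1p\int|\nabla\psi|^p\,dx,\qquad
\cE(\Omega)=\sup_{\psi\in C_0^\infty(\Omega)}\cJ(\psi)=\frac1s\,\lambda_{p,q}(\Omega)^{-\frac{s}{p}}.
\]
The last identity follows by optimizing over multiples of $\psi$. Then \eqref{new} is equivalent to
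\begin{equation}\label{goal}
\cE(\Omega)\ge c\int_\Omega d_\Omega^s\,dx,\qquad\mbox{where } c=\cE(B_1)\Big/\int_{B_1}(1-|x|)^s\,dx.
\end{equation}
We observe that
\begin{equation}\label{additive}
\mbox{both sides of \eqref{goal} are additive over components and $(s+N)$-homogeneous.}
\end{equation}

\subsection{The Lane-Emden equation}\label{secLE}
Let $\Omega$ be connected, with $\lambda_{p,q}(\Omega)>0$. Then $\mathcal{D}^{1,p}_0(\Omega)=W^{1,p}_0(\Omega)$ embeds compactly in $L^q(\Omega)$, and $\cJ$ has exactly one non-negative maximizer $w$ in this space. This is positive and solves
\[
-\Delta_pw=w^{q-1}\qquad\mbox{in }\Omega,
\]
see \cite[Theorem 15.6.2]{Maz}, \cite{BPZ1} and \cite[Section 2]{BPZ2}. Moreover, $w\in C^1(\Omega)$ by \cite{To}, and it is smooth where $\nabla w\ne0$.

For the ball $B_R(a)$, the maximizer is $w_{R,a}(x)=R^\alpha W(|x-a|/R)$. The profile $W\in C^1([0,1])\cap C^\infty((0,1))$ satisfies $W(1)=0$, $W'<0$ on $(0,1]$ and
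\begin{equation}\label{radial}
\tau^n|W'(\tau)|^{p-1}=\int_0^\tau W^{q-1}\,r^n\,dr.
\end{equation}

\subsection{Two classical results}
The first one is a case of the Borell-Brascamp-Lieb inequality \cite{Bo,BL}.

\begin{thm}\label{BBL}
Let $j>1$ and let $f>0$ be defined on an open convex set $K\subseteq\R^2$, with $f^{-1/j}$ convex. Then the function
\[
h\mapsto\left(\int_{\{x\,:\,(x,h)\in K\}}f(x,h)\,dx\right)^{-\frac1{j-1}}
\]
is convex on the projection of $K$, provided the integrals are finite.
\end{thm}

The second one is a particular case of \cite[Theorem 15.11]{GT}.

\begin{thm}\label{exist}
Let $\Omega$ be bounded, with smooth boundary. Let $\mathcal A\in C^\infty(\R^N;\R^N)$ be such that $D\mathcal A(z)$ is symmetric, with eigenvalues between two positive multiples of $(1+|z|)^{p-2}$. Let $f$ be bounded and Lipschitz on $\R\times\R^N$. Then the equation $-\mathrm{div}\,\mathcal A(\nabla v)=f(v,\nabla v)$ has a solution $v\in C^2(\overline\Omega)$ with any prescribed constant boundary value.
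\end{thm}

\section{The radial solution}\label{sec3}

\subsection{Scale invariant variables}
For $0<\tau<1$ we put
\[
\varrho=\frac{\tau}{W(\tau)^{1/\alpha}},\qquad \xi=\big|(W^{1/\alpha})'(\tau)\big|,\qquad \zeta=\varrho\,\xi=\frac{\tau|W'|}{\alpha W}.
\]
Thus $v=w_{R,a}^{1/\alpha}$ satisfies $|\nabla v|=\xi$ and $|x-a|=v\,\varrho$, where $\tau=|x-a|/R$. Since $d\varrho/d\tau=W^{-1/\alpha}(1+\zeta)>0$, we can use $\varrho\in(0,\infty)$ as the independent variable. In the rest of this section, primes on functions other than $W$ denote $d/d\varrho$ and dots denote $\varrho\,d/d\varrho$. We set
\[
Y=\alpha^p\xi^{p-1},\qquad E=\frac1q+\frac{(\alpha\xi)^p}{p'},\qquad L=\frac1q-\frac{(\alpha\xi)^p}{p}=E-\xi Y,\qquad U=\frac{Y+\varrho E}{s+N}.
\]

\begin{lemma}\label{lmrad}
We have $Y'>0$, so that $\varrho\mapsto\xi$ is a diffeomorphism of $(0,\infty)$. Moreover,
\begin{equation}\label{system}
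E=U'+\frac{nU}{\varrho},\qquad Y=(s+1)U-\varrho U',\qquad E'=\xi Y',
\end{equation}
and
\begin{equation}\label{infty}
\lim_{\varrho\to\infty}\frac{U'}{\varrho^s}=(s+1)\,c\int_0^1r^s(1-r)^n\,dr.
\end{equation}
As $\varrho\to0$, we have $\zeta\to0$, both $U/\varrho$ and $U'$ tend to $1/(qN)$, and
\begin{equation}\label{zero}
\frac{\dot Y}{Y}=1+\frac{s-p'}{N+p'}\,\zeta+o(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
We have $Y=\alpha|W'|^{p-1}W^{-q/p'}$ and $E=1/q+|W'|^pW^{-q}/p'$. By differentiating $Y$ and using \eqref{radial}, we get
\begin{equation}\label{ode}
(1+\zeta)\,Y'=sE-\frac{nY}{\varrho}.
\end{equation}
The identity $E'=\xi Y'$ follows from the definitions. Hence $(s+N)U'=(s+1)E-nY/\varrho$, which gives \eqref{system}.

By \eqref{radial}, as $\tau\to0$ we have $W=W(0)(1-k\tau^{p'}+o(\tau^{p'}))$ and $\alpha\zeta=p'k\tau^{p'}(1+o(1))$, for some $k>0$. Inserting this in \eqref{radial} again, we find
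\[
\frac{\alpha\varrho}{Y}=\frac{\tau W^{q-1}}{|W'|^{p-1}}=N-\frac{N\alpha(q-1)}{N+p'}\,\zeta+o(\zeta).
\]
This gives the limits of $U/\varrho$ and $U'$. It also gives \eqref{zero}, because \eqref{ode} reads $(1+\zeta)\dot Y/Y=\alpha\varrho/Y+s\zeta/p'-n$.

In particular, $Y'>0$ near $0$. At a first zero of $Y'$, the derivative of \eqref{ode} would give $(1+\zeta)Y''=nY/\varrho^2>0$, which is impossible. Thus $Y'>0$. We also have $\xi\to0$ as $\tau\to0$ and $\xi\to\infty$ as $\tau\to1$.

Finally, \eqref{radial} implies the Pohozaev identity
\[
\frac{d}{d\tau}\left[\tau^N\left(\frac{W^q}{q}+\frac{|W'|^p}{p'}\right)+\alpha\tau^nW|W'|^{p-1}\right]=(s+N)\left(\frac{W^q}{q}-\frac{|W'|^p}{p}\right)\tau^n.
\]
By integrating it, we get $|W'(1)|^p/p'=(s+N)\,c\int_0^1r^s(1-r)^n\,dr$. As $\varrho\to\infty$, we have $E/\varrho^s\to|W'(1)|^p/p'$ and $Y/\varrho^{s+1}\to0$. This proves \eqref{infty}.
\end{proof}

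We now record some formal consequences of \eqref{system}, which will be used for two different solutions.

\begin{lemma}\label{lmformal}
Let $U,Y,E,\xi$ be any smooth solution of \eqref{system} such that $Y,Y',\xi>0$ and $\xi$ is proportional to $Y^\theta$, for some $\theta\ge0$. We set
\[
\zeta=\varrho\xi,\qquad\gamma=\frac{\dot Y}{Y},\qquad C=(s+1)\zeta+\frac n\gamma,\qquad A=2+\frac{\varrho Y''}{Y'}.
\]
Then $U'>0$, $\dot\zeta=\zeta(1+\theta\gamma)$, $\dot\gamma=\gamma(A-1-\gamma)$ and
\begin{align}
\frac{\varrho U''}{U'}&=s-\frac{s(s+N)}{s+1+C},\label{f1}\\
\dot C&=(s+1+C)(s+2-A)-s(s+N),\label{f2}\\
(1+\zeta)A&=C+2-n-\theta\gamma\zeta.\label{f3}
\end{align}
\end{lemma}

\begin{proof}
The formulas for $\dot\zeta$ and $\dot\gamma$ follow from the definitions. From \eqref{system} we get $(s+N)U=Y+\varrho E$ and $(s+N)U'=(s+1)E-nY/\varrho$. These imply \eqref{ode}. By eliminating $E$, we obtain
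\[
s(s+N)\,U'=(s+1+C)\,Y'.
\]
Together with $Y'=sU'-\varrho U''$, this gives \eqref{f1}. Its logarithmic derivative gives \eqref{f2}. The derivative of \eqref{ode} is $(1+\zeta)(A-2)=s\zeta-\dot\zeta-n+n/\gamma$, that is \eqref{f3}.
\end{proof}

From now on, $\zeta,\gamma,C,A$ refer to the radial solution, for which $\theta=p'-1$.

\subsection{A comparison family}
For $\varrho>0$, $D\ge0$ and $h\in\R$, we define
\[
V(\varrho,D)=c\int_0^\varrho(D+r)^s\Big(1-\frac r\varrho\Big)^n dr,\qquad
I(h,D)=s\,c\int_0^\infty(D+r)^{s-1}(1-rh)_+^n\,dr.
\]
We also set $M=V_D$, so that $M(\varrho,D)=I(1/\varrho,D)$. An integration by parts and the homogeneity of $V$ give
\begin{equation}\label{systemV}
cD^s+M=V_\varrho+\frac{nV}{\varrho},\qquad DM=(s+1)V-\varrho V_\varrho.
\end{equation}
Thus, for fixed $D>0$, Lemma \ref{lmformal} applies to $(V,\,DM,\,cD^s+M,\,1/D)$ with $\theta=0$. We denote the corresponding values of $\zeta,\gamma,C,A$ by
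\[
z=\frac\varrho D,\qquad\eta=\frac{\varrho M_\varrho}{M},\qquad\sC=(s+1)z+\frac n\eta,\qquad\sA=2+\frac{\varrho M_{\varrho\varrho}}{M_\varrho}.
\]
The last three are functions of $z$ only, and on them the dot acts as $z\,d/dz$.

\begin{lemma}\label{lmV}
For $D>0$, the following facts hold:
\begin{enumerate}
\item[(i)] $h\mapsto1/I(h,D)$ is strictly convex on $(0,\infty)$;
\item[(ii)] $\dot\sA\le\sA^2/2-\sA$ and $1<\eta\le\sA-1$;
\item[(iii)] $\dot\sC>0$, the range of $\sC$ is $(n,\infty)$, and $\sC=n+\frac{2(s+N)}{N+1}\,z+o(z)$ as $z\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the change of variable $r=1/x$, we get
\[
I=sc\int_h^\infty\frac{(1+Dx)^{s-1}(x-h)^n}{x^{s+n+1}}\,dx,\qquad
-I_h=scn\int_h^\infty\frac{(1+Dx)^{s-1}(x-h)^{n-1}}{x^{s+n+1}}\,dx.
\]
The integrands have the form $f=\ell^kx^{-k-j}$, with $j=2$ and $j=3$ respectively. Here $k=s+n+1-j>0$ and $\ell$ is a weighted geometric mean of $1+Dx$ and $x-h$, thus it is concave on $\{x>h>0\}$. The function $\ell\,(x/\ell)^{1+k/j}$ is jointly convex in $(x,\ell)$ and decreasing in $\ell$. Hence $f^{-1/j}$ is convex in $(x,h)$. By Theorem \ref{BBL}, the functions $1/I$ and $\phi=(-I_h)^{-1/2}$ are convex in $h$.

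The first one is real analytic and behaves like a multiple of $h^s$ as $h\to0$. Thus it is not affine on any interval, which proves (i). For the second one, we have $-I_h=\varrho^2M_\varrho$ at $h=1/\varrho$. This gives $h\phi_h=\sA\phi/2$ and
\[
0\le h^2\phi_{hh}=\Big(\frac{\sA^2}{4}-\frac{\sA}{2}-\frac{\dot\sA}{2}\Big)\phi,
\]
that is the first claim in (ii).

We now write
\[
V=c\varrho\int_0^1(D+\varrho t)^s(1-t)^n\,dt,\qquad V_\varrho=cn\int_0^1(D+\varrho t)^s\,t(1-t)^{n-1}\,dt,
\]
and set $\omega(t)=zt/(1+zt)$. Then $(\eta-1)/(s-1)$ is the average of $\omega$ on $(0,1)$ with weight $(1+zt)^{s-1}(1-t)^n$. Similarly, $(\sA-2)/(s-1)$ is its average with the same weight multiplied by $t/(1-t)$. Both this factor and $\omega$ are increasing, so Chebyshev's inequality completes the proof of (ii). We also get $\eta=1+(s-1)z/(N+1)+o(z)$, and thus the expansion of $\sC$.

Finally, $\varrho V_{\varrho\varrho}/V_\varrho=s\langle\omega\rangle$, where the average has weight $(1+zt)^st(1-t)^{n-1}$. We have
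\[
z\frac{d}{dz}\langle\omega\rangle=\langle\omega(1-\omega)\rangle+s\big(\langle\omega^2\rangle-\langle\omega\rangle^2\big)>0,
\]
and $\langle\omega\rangle$ increases from $0$ to $1$. By \eqref{f1} for $V$, we get (iii).
\end{proof}

\subsection{A monotonicity property}

\begin{prop}\label{nomax}
For every $D>0$, each critical point of $Q(\varrho)=U'(\varrho)/V_\varrho(\varrho,D)$ satisfies $Q''>0$.
\end{prop}

\begin{proof}
Whenever $C(\varrho)>n$, we define $z(\varrho)$ by $\sC(z(\varrho))=C(\varrho)$ and we set
\[
\Delta(\varrho)=\sA(z(\varrho))-A(\varrho).
\]
By \eqref{f2} for $U$ and $V$, we have
\begin{equation}\label{Cdot}
\dot C(\varrho)-\dot\sC(z(\varrho))=(s+1+C)\,\Delta.
\end{equation}
We claim that $C>n$ and $\Delta>0$ on $(0,\infty)$. This is enough to conclude. Indeed, by \eqref{f1},
\[
\frac{\dot Q}{Q}=s(s+N)\left(\frac{1}{s+1+\sC(\varrho/D)}-\frac1{s+1+C(\varrho)}\right).
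\]
Thus at a critical point $z(\varrho)=\varrho/D$, and $Q''$ has the sign of \eqref{Cdot}.

We first prove the claim for small $\varrho$. By \eqref{zero} and Lemma \ref{lmV} (iii),
\[
C=n+\frac{(s+N)(1+p')}{N+p'}\,\zeta+o(\zeta),\qquad\mbox{and thus}\qquad \frac{z}{\zeta}\to\frac{(1+p')(N+1)}{2(N+p')}.
\]
Then \eqref{f3} for $U$ and $V$ gives
\[
\Delta=\theta\zeta-2(z-\zeta)+o(\zeta)=\theta\,\frac{1+p'}{N+p'}\,\zeta+o(\zeta)>0.
\]

Suppose now that the claim first fails at $\varrho_0<\infty$. By \eqref{Cdot}, $C$ is increasing on $(0,\varrho_0)$. Hence $C(\varrho_0)>n$, and we must have $\Delta(\varrho_0)=0$ and $\dot\Delta(\varrho_0)\le0$. At this point $\sA=A$ and $\dot\sC=\dot C$, so that $\dot z=z$ and $\dot\Delta=\dot\sA-\dot A$. By subtracting the two identities \eqref{f3}, we get
\begin{equation}\label{gap}
A\,(z-\zeta)=\theta\gamma\zeta.
\end{equation}
Since $A=\sA>0$, we have $z>\zeta$. Then $C=\sC$ implies $\gamma<\eta$, and thus $\gamma<A$ by Lemma \ref{lmV} (ii). By differentiating the two identities \eqref{f3}, we obtain
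\[
(1+z)\dot\sA=\dot C-Az,\qquad(1+\zeta)\dot A=\dot C-A\zeta-\theta\gamma\zeta\,\big(2A-(1-\theta)\gamma\big).
\]
We subtract these and use \eqref{gap} and Lemma \ref{lmV} (ii). This yields
\[
(1+\zeta)\,\dot\Delta=(z-\zeta)\Big(2A^2-A-\dot\sA-(1-\theta)\gamma A\Big)\ge(z-\zeta)\Big(\frac32A^2-\gamma A\Big)>0,
\]
which is a contradiction.
\end{proof}

We can now define the coefficients of the auxiliary equation. The sharp constant $c$ enters at this point, through \eqref{infty}.

\begin{prop}\label{coeff}
For every $\varrho>0$, there is a unique $D=D(\varrho)>0$ such that $V_\varrho(\varrho,D)=U'(\varrho)$. We set
\[
\beta=U-V(\varrho,D),\quad\mu=M(\varrho,D),\quad\eta=\eta\Big(\frac\varrho D\Big),\quad\Pi=\frac{n\beta}{\varrho\eta},\quad F=\mu(1-\xi D)+\frac{n\beta}{\varrho}\Big(1-\frac1\eta\Big).
\]
These are smooth functions, with the following properties:
\begin{enumerate}
\item[(i)] $D'<0$, $\beta'=-\mu D'$, $0<\beta<Y$, $\xi D<1$ and $F>0$;
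\item[(ii)] as $\varrho\to0$, we have $cD^s\to1/q$, while $\mu$, $\beta/\varrho$ and $\beta/\mu$ tend to $0$;
\item[(iii)] $cD^s+\Pi+F-(s+1)\xi\beta=L$;
\item[(iv)] for every $h\in\R$, we have
\begin{equation}\label{X}
X(h):=1-\xi D+\frac{n\beta h-F}{\mu}=\frac\Pi\mu\,\big(1+\eta(\varrho h-1)\big).
\end{equation}
Moreover, $X(h)<0$ for $h\le0$. With the convention $0\cdot\infty=0$, the function $h\mapsto X(h)_+\,I(h,D)$ is quasi-concave. Its maximum is $\Pi$, attained only at $h=1/\varrho$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{f1}, $U'/\varrho^s$ is strictly decreasing. By \eqref{infty}, its limit is the constant $V_\varrho(\varrho,0)/\varrho^s$. Thus $U'>V_\varrho(\varrho,0)$. Since $V_{\varrho D}=M_\varrho>0$ and $V_\varrho\to\infty$ as $D\to\infty$, the function $D(\varrho)$ is well defined and smooth.

Fix $\varrho_0$ and consider the function $Q$ of Proposition \ref{nomax}, with $D=D(\varrho_0)$. We have $Q(\varrho_0)=1$, and $D'(\varrho_0)$ has the sign of $Q'(\varrho_0)$. If this were non-negative, Proposition \ref{nomax} would give $Q'>0$ on $(\varrho_0,\infty)$. But $Q\to1$ at infinity, by \eqref{infty}. Hence $D'<0$. The identity $\beta'=-\mu D'$ follows from the definition of $D$.

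As $\varrho\to0$, both $V_\varrho$ and $V/\varrho$ tend to $cD^s/N$, while $M/\varrho\to scD^{s-1}/N$, locally uniformly in $D$. Together with Lemma \ref{lmrad}, this gives (ii), and thus $\beta>0$.

By \eqref{system} and \eqref{systemV}, we have
\begin{equation}\label{EY}
E=cD^s+\mu+\frac{n\beta}{\varrho},\qquad Y=D\mu+(s+1)\beta.
\end{equation}
This proves (iii) and $\beta<Y$. We differentiate \eqref{EY}, using the $D$-derivatives of \eqref{systemV}. This gives $E'=M_\varrho(1+D')-n\beta/\varrho^2$ and $Y'=M_\varrho(D-\varrho D')$. Then $E'=\xi Y'$ becomes
\[
1-\xi D=-(1+\zeta)D'+\frac{n\beta}{\varrho^2M_\varrho}>0.
\]
Since $\eta>1$, we also get $F>0$.

Finally, \eqref{X} follows from the definitions, and $X<0$ on $(-\infty,0]$ because $\eta>1$. It shows that $X/\Pi$ is the tangent line to $1/I(\cdot,D)$ at $h=1/\varrho$. Thus (iv) follows from Lemma \ref{lmV} (i).
\end{proof}

\section{An auxiliary equation and its consequences}\label{sec4}

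From now on, we regard $\varrho,D,\beta,\mu,\eta,\Pi,F,L$ as functions of $\xi$, and primes on them denote $d/d\xi$. We still have $D'<0$ and $\beta'=-\mu D'>0$. We would like to solve
\[
-\mathrm{div}\left(\beta(|\nabla v|)\frac{\nabla v}{|\nabla v|}\right)=\frac{F(|\nabla v|)}{v}.
\]
In order to work with classical solutions, we first modify the coefficients for small and large $\xi$.

\begin{lemma}\label{lmreg}
For every $0<\eps<1$, there exist $0<\xi_1<\eps$, $\xi_2>1/\eps$ and non-negative Borel functions $\beta_\eps,F_\eps,D_\eps,\Pi_\eps$ on $[0,\infty)$, equal to $\beta,F,D,\Pi$ on $[\xi_1,\xi_2)$, such that:
\begin{enumerate}
\item[(i)] $\beta_\eps$ is smooth and $\beta_\eps'>0$. It is a multiple of $\xi$ near $0$ and of $\xi^{p-1}$ near $\infty$. The function $F_\eps$ is Lipschitz, has compact support and $F_\eps(0)>0$;
\item[(ii)] $D_\eps$ is positive, non-increasing, $C^1$ on $[0,\xi_2]$ and constant on $[\xi_2,\infty)$;
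\item[(iii)] for $0<\xi<\xi_2$ and $h\in\R$, we have $X_\eps(\xi,h)_+\,I(h,D_\eps(\xi))\le\Pi_\eps(\xi)$, where
\[
X_\eps(\xi,h)=1-\xi D_\eps-\frac{D_\eps'}{\beta_\eps'}\,(n\beta_\eps h-F_\eps);
\]
\item[(iv)] $cD_\eps^s+\Pi_\eps+F_\eps-(s+1)\xi\beta_\eps\le L+\eps$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[\xi_1,\xi_2)$, (iii) and (iv) follow from Proposition \ref{coeff}.

We take $\xi_2>1/\eps$ with $c\,\xi_2^{-s}\le\eps$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,\xi_2]$ and $\chi=1$ on $[\xi_2+1,\infty)$. For $\xi\ge\xi_2$, we set
\[
\beta_\eps=(1-\chi)\beta+\chi Y,\qquad F_\eps=(1-\chi)F,\qquad D_\eps=D(\xi_2),\qquad\Pi_\eps=0.
\]
Since $Y>\beta$, we have $\beta_\eps'>0$ and $\beta_\eps\ge\beta$. Then (iv) follows from Proposition \ref{coeff} (iii) and $D(\xi_2)<1/\xi_2$.

On $[0,\xi_1)$, we take any smooth extension $\beta_\eps$ with positive derivative, which is a multiple of $\xi$ near $0$. With the subscript $1$ denoting values at $\xi_1$, we set
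\[
D_\eps=D_1+\frac{\beta_1-\beta_\eps}{\mu_1},\qquad F_\eps=\mu_1(1-\xi D_\eps)+\frac{n\beta_\eps}{\varrho_1}\Big(1-\frac1{\eta_1}\Big),\qquad\Pi_\eps=\Big(\frac{D_\eps}{D_1}\Big)^{s-1}\Pi_1.
\]
Then $X_\eps(\xi,h)=(\beta_\eps/\beta_1)\,X_\eps(\xi_1,h)$ and $I(h,D_\eps)\le(D_\eps/D_1)^{s-1}I(h,D_1)$. This gives (iii). By Proposition \ref{coeff} (ii), as $\xi_1\to0$ we have $cD_\eps^s\to1/q=L(0)$ and $\Pi_\eps,F_\eps\to0$, uniformly on $[0,\xi_1]$. Thus, for $\xi_1$ small enough, (iv) holds and $F_\eps>0$ on this interval.
\end{proof}

Let $\Omega$ be bounded, with smooth boundary. We apply Theorem \ref{exist} with $\mathcal A(z)=\beta_\eps(|z|)z/|z|$ and $f(v,z)=F_\eps(|z|)/\max\{v,\eps\}$. By the minimum principle, we get a function $v=v_\eps\in C^2(\overline\Omega)$ such that
\begin{equation}\label{aux}
-\mathrm{div}\,\mathcal A(\nabla v)=\frac{F_\eps(|\nabla v|)}{v}\quad\mbox{and}\quad v\ge\eps\quad\mbox{in }\Omega,\qquad v=\eps\quad\mbox{on }\partial\Omega.
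\end{equation}
We write $\xi=|\nabla v|$. Where $\xi>0$, we set $\nu=\nabla v/\xi$. We denote by $k_1,\dots,k_n$ the eigenvalues of $-D^2v/\xi$ restricted to $\nu^\perp$, and by $h$ their arithmetic mean. We also define
\[
r_*(x)=\sup\Big\{r\ge0\, :\, B_r(x+r\nu(x))\subseteq\Omega\cap\{v\ge v(x)\}\Big\}.
\]
This is an upper semicontinuous function. For $0\le r\le r_*(x)$, we have $1-rk_i(x)\ge0$ for every $i$. Finally, we set
\[
\mathcal S_\eps=s\,c\,X_\eps(\xi,vh)_+\int_0^{r_*}\big(vD_\eps(\xi)+r\big)^{s-1}(1-rh)^n\,dr\qquad\mbox{where }0<\xi<\xi_2,
\]
and $\mathcal S_\eps=0$ elsewhere. By scaling and Lemma \ref{lmreg} (iii), we have
\[
\mathcal R_\eps:=v^s\,\Pi_\eps(\xi)-\mathcal S_\eps\ge0.
\]

\begin{prop}\label{ABP}
Let $\Omega$ be bounded, with smooth boundary, and let $\psi_\eps=v_\eps^\alpha-\eps^\alpha\in W^{1,p}_0(\Omega)$. Then
\[
c\int_\Omega d_\Omega^s\,dx+\int_\Omega\mathcal R_\eps\,dx\le\cJ(\psi_\eps)+o(1),\qquad\mbox{as }\eps\to0.
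\]
\end{prop}

\begin{proof}
{\it Part 1: contact points.} Fix $y\in\Omega$. For $0\le r<d_\Omega(y)$, we set $m(r)=\min_{\overline{B_r(y)}}v$. By \eqref{aux}, $v$ is a supersolution of a linear uniformly elliptic equation. It is not constant on any ball, since $F_\eps(0)>0$. Thus, by the strong minimum principle and Hopf's lemma, for $r>0$ each minimum point $x$ satisfies
\begin{equation}\label{contact}
\nabla v(x)\neq0,\qquad y=x+r\nu(x),\qquad r\le r_*(x).
\end{equation}
In particular, $m(r)=\min_{|e|=1}v(y+re)$, so $m$ is non-increasing and semiconcave. Let $-g(r)$ be its right derivative. Then $g\ge0$, $g(0)=|\nabla v(y)|$, and $g(r)+Kr$ is non-decreasing for some $K$.

The function $t\mapsto v(y-t\nu(x))$ touches $m$ from above at $t=r$. Hence, for almost every $r$ and for each minimum point $x$,
\begin{equation}\label{touch}
m(r)=v(x),\qquad g(r)=\xi(x),\qquad-g'(r)\le v_{\nu\nu}(x).
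\end{equation}
Moreover, where $\xi>0$ the equation \eqref{aux} reads
\begin{equation}\label{auxgeo}
\beta_\eps'\,v\,v_{\nu\nu}=n\beta_\eps\,vh-F_\eps.
\end{equation}

\vskip.2cm\noindent
{\it Part 2: an estimate for $d_\Omega(y)$.} We consider
\[
Z(r)=r+m(r)\,D_\eps(g(r))-\eps\,\big(v(y)-m(r)\big).
\]
Since $D_\eps$ is Lipschitz and non-increasing, $Z_+^s-K'r$ is non-increasing for some $K'$. Hence the increments of $Z_+^s$ are bounded from above by the integrals of its pointwise derivative.

At almost every $r$ with $g(r)\ge\xi_2$, the function $D_\eps\circ g$ is minimal and has zero derivative. Thus $Z'\le1-\eps g\le0$ there. At almost every other $r$, we use $D'_\eps\le0$, \eqref{touch} and \eqref{auxgeo}, and get
\[
Z'\le1-\xi D_\eps-vD_\eps'\,v_{\nu\nu}=X_\eps(\xi,vh),
\]
with the right-hand side computed at a minimum point $x$.

We now set $\Gamma=\{(x,r):\xi(x)>0,\ 0<r\le r_*(x)\}$ and define on this set
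\[
\Phi(x,r)=(x+r\nu(x),r),\qquad\Psi(x,r)=s\,c\,\big(vD_\eps(\xi)+r\big)^{s-1}X_\eps(\xi,vh)_+\,1_{\{\xi<\xi_2\}}.
\]
We have $r-\eps v(y)\le Z(r)\le r+m(r)D_\eps(g(r))$. Together with \eqref{contact}, the previous estimates give
\[
c\,\big(d_\Omega(y)-\eps v(y)\big)_+^s\le c\,v(y)^sD_\eps(\xi(y))^s+\int_0^{d_\Omega(y)}\sum_{\Gamma\cap\Phi^{-1}(y,r)}\Psi\ dr.
\]

\vskip.2cm\noindent
{\it Part 3: integration.} The map $\Phi$ is $C^1$ on $\{\xi>0\}\times\R$, and $D\nu$ has eigenvalues $-k_1,\dots,-k_n,0$. By the arithmetic-geometric mean inequality, on $\Gamma$ we have
\[
0\le\det D\Phi=\prod_{i=1}^n(1-rk_i)\le(1-rh)^n.
\]
We integrate the last inequality of Part 2 with respect to $y$ and use the area formula. This gives
\[
c\int_\Omega(d_\Omega-\eps v)_+^s\,dx\le\int_\Omega\big(c\,v^sD_\eps^s+\mathcal S_\eps\big)\,dx=\int_\Omega v^s\big(cD_\eps^s+\Pi_\eps\big)\,dx-\int_\Omega\mathcal R_\eps\,dx.
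\]
On the other hand, by testing \eqref{aux} with $v^{s+1}-\eps^{s+1}$, we get
\[
(s+1)\int_\Omega v^s\,\xi\beta_\eps\,dx\le\int_\Omega v^sF_\eps\,dx.
\]
We add these two estimates and use Lemma \ref{lmreg} (iv). With $u=v^\alpha$, we have $v^s=u^q$ and $v^s(\alpha\xi)^p=|\nabla u|^p$. Thus
\begin{equation}\label{final}
c\int_\Omega(d_\Omega-\eps v)_+^s\,dx+\int_\Omega\mathcal R_\eps\,dx\le\Big(\frac1q+\eps\Big)\int_\Omega u^q\,dx-\frac1p\int_\Omega|\nabla u|^p\,dx.
\end{equation}
The left-hand side is non-negative, $u=\psi_\eps+\eps^\alpha$ and $q<p$. Then Poincar\'e's inequality shows that $\{\psi_\eps\}$ is bounded in $W^{1,p}_0(\Omega)$. In particular, $\{v_\eps\}$ is bounded in $L^s(\Omega)$. Hence, as $\eps\to0$, the first term in \eqref{final} tends to $c\int_\Omega d_\Omega^s\,dx$ and the right-hand side is $\cJ(\psi_\eps)+o(1)$.
\end{proof}

\section{The sharp estimate}\label{sec5}

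\subsection{The general case}

\begin{thm}\label{main}
Let $1\le q<p<\infty$ and let $\Omega\subsetneq\R^N$ be a non-empty open set with $\lambda_{p,q}(\Omega)>0$. Then:
\begin{enumerate}
\item[(i)] inequality \eqref{new} holds;
\item[(ii)] equality holds if and only if every connected component of $\Omega$ is a ball.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\{\Omega_j\}$ be an increasing sequence of smooth bounded open sets, whose union is $\Omega$. Then $d_{\Omega_j}\nearrow d_\Omega$. We apply Proposition \ref{ABP} on $\Omega_j$, with $\eps_j\le1/j$ small enough. With an obvious notation, we get
\begin{equation}\label{exhaust}
c\int_{\Omega_j}d_{\Omega_j}^s\,dx+\int_{\Omega_j}\mathcal R_j\,dx\le\cJ(\psi_j)+\frac1j\le\cE(\Omega)+\frac1j.
\end{equation}
Then \eqref{goal} follows by monotone convergence.

\vskip.2cm\noindent
(ii) By \eqref{additive} and (i), it is enough to show that a connected set $\Omega$ giving equality is a ball. Let $w$ be its positive maximizer and let $v=w^{1/\alpha}$. On the non-empty open set $G=\{\nabla w\neq0\}$, we define
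\[
\nu=\frac{\nabla v}{|\nabla v|},\qquad\rho=v\,\varrho(|\nabla v|),\qquad a(x)=x+\rho(x)\,\nu(x),\qquad\mathcal B_x=B_{\rho(x)}(a(x)).
\]
By Lemma \ref{lmrad}, for $x\in G$ there is exactly one pair $(R,a)$ such that $w_{R,a}$ has the same value and gradient as $w$ at $x$. Its center is $a(x)$, and we call its radius $R(x)$.

\vskip.2cm\noindent
{\it Part 1: for every $x\in G$, we have $\mathcal B_x\subseteq\Omega$ and $w\ge w(x)$ on $\mathcal B_x$.} By \eqref{exhaust}, $\int\mathcal R_j\,dx\to0$ and $\{\psi_j\}$ is a non-negative maximizing sequence for $\cJ$. By the compactness and uniqueness recalled in Section \ref{secLE}, it converges to $w$ in $L^q(\Omega)$ and weakly in $W^{1,p}_0(\Omega)$. The norms of the gradients converge as well, so the convergence is strong. Up to a subsequence, we have
\[
v_j\to v,\qquad\nabla v_j\to\nabla v,\qquad\mathcal R_j\to0\qquad\mbox{almost everywhere in }\Omega.
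\]
Fix a point $x\in G$ where this holds. For large $j$, the value $\xi_j=|\nabla v_j(x)|$ lies in the interval where the coefficients are not modified. Put $H_j=v_j(x)h_j(x)$. Since $\mathcal R_j(x)\to0$, both inequalities in
\[
\frac{\mathcal S_j(x)}{v_j(x)^s}\le X_{\eps_j}(\xi_j,H_j)_+\,I(H_j,D(\xi_j))\le\Pi(\xi_j)
\]
become equalities in the limit. The quasi-concavity and the uniqueness of the maximum in Proposition \ref{coeff} (iv) then give $H_j\to1/\varrho(|\nabla v(x)|)$. In turn, the first inequality forces the radii $r_*(x)$ associated with $v_j$ to converge to $\rho(x)$. By the definition of $r_*$, the claim follows for almost every $x\in G$. It extends to all of $G$, since $a$, $\rho$ and $w$ are continuous.

\vskip.2cm\noindent
{\it Part 2: for every $x\in G$, we have $w=w_{R(x),a(x)}$ on $\mathcal B_x$.} Call $\widetilde w$ the right-hand side, which equals $w(x)$ on $\partial\mathcal B_x$. Suppose that $k=\sup_{\mathcal B_x}\widetilde w/w>1$ and set $k_1=k^{(q-1)/(p-1)}\in[1,k)$. Then $k_1w\ge w(x)$ and
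\[
-\Delta_p(k_1w)=(kw)^{q-1}\ge-\Delta_p\widetilde w\qquad\mbox{in }\mathcal B_x.
\]
The weak comparison principle gives $k_1w\ge\widetilde w$, against the definition of $k$. Thus $w\ge\widetilde w$ in $\mathcal B_x$.

Near any point where $\nabla w=\nabla\widetilde w\ne0$, the difference $w-\widetilde w$ is, inside $\mathcal B_x$, a supersolution of a linear uniformly elliptic equation with smooth coefficients. It vanishes at $x$, together with its gradient. By Hopf's lemma, it vanishes in $\mathcal B_x$ near $x$. By the strong minimum principle, it then vanishes on the connected set $\mathcal B_x\setminus\{a(x)\}$.

\vskip.2cm\noindent
{\it Part 3: conclusion.} By Part 2, the pair $(R,a)$ is constant on $\mathcal B_x\setminus\{a(x)\}$, with value $(R(x),a(x))$. The balls associated with nearby points overlap, thus $(R,a)$ is locally constant on $G$.

Fix one of its values $(R,a)$. Let $0<\overline\rho\le R$ be the largest radius such that $B_{\overline\rho}(a)\subseteq\Omega$ and $w=w_{R,a}$ on this ball. Suppose that there exists $x\in\Omega\cap\partial B_{\overline\rho}(a)$. Since $w$ is positive and $C^1$, we have $\overline\rho<R$, $x\in G$ and $(R(x),a(x))=(R,a)$. We can then apply Parts 1 and 2 at a nearby point $x'$ with $|x'-a|>\overline\rho$. This contradicts the maximality of $\overline\rho$. Hence $\Omega$ does not meet $\partial B_{\overline\rho}(a)$ and, being connected, it coincides with $B_{\overline\rho}(a)$.
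\end{proof}

\begin{rem}
Together with \cite[Theorem 1.1]{PZ}, Theorem \ref{main} identifies both extremal values of the product in \eqref{new} on bounded convex sets. The maximum is attained only by balls, and the infimum is approached by slabs.
\end{rem}

\subsection{The case $q=1$}

\begin{cor}
Let $1<p<\infty$ and let $\Omega\subsetneq\R^N$ be a non-empty open set with $\lambda_{p,1}(\Omega)>0$. Then
\[
\lambda_{p,1}(\Omega)^{-\frac1{p-1}}\ge\frac{N^{1-p'}}{N+p'}\,\frac{\Gamma(N+p'+1)}{N!\,\Gamma(p'+1)}\int_\Omega d_\Omega^{p'}\,dx,
\]
with equality only for disjoint unions of balls. For $p=2$, this is \eqref{torsion}.
\end{cor}

\begin{proof}
We have $s=p'$ and $W(\tau)=N^{1-p'}(1-\tau^{p'})/p'$. Since $\lambda_{p,1}(B_1)^{-1/(p-1)}=\int_{B_1}W(|x|)\,dx$, the constant in Theorem \ref{main} is the ratio between
\[
\int_0^1W\,\tau^n\,d\tau=\frac{N^{-p'}}{N+p'}\qquad\mbox{and}\qquad\int_0^1(1-\tau)^{p'}\tau^n\,d\tau=\frac{(N-1)!\,\Gamma(p'+1)}{\Gamma(N+p'+1)}.\qedhere
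\]
\end{proof}

\begin{rem}[A short proof of \eqref{torsion}]
For $p=2$ and $q=1$, the inequality can be obtained without Sections \ref{sec3} and \ref{sec4}. By exhaustion, we may take $\Omega$ smooth and bounded. Let $w$ solve $-\Delta w=1$ with $w=0$ on $\partial\Omega$, so that $T(\Omega)=\int_\Omega w\,dx$. For $y\in\Omega$ and $0\le t\le N$, we set
\[
\phi_y(t)=\min_{x\in\overline\Omega}\Big\{t\,w(x)+\frac{|x-y|^2}{2}\Big\}.
\]
This is concave and Lipschitz in $t$, with $\phi_y(0)=0$. By comparison we have $2Nw(x)\ge d_\Omega(y)^2-|x-y|^2$, and thus $\phi_y(N)=d_\Omega(y)^2/2$.

Where it exists, $\phi_y'(t)$ equals $w(x)$, for any minimum point $x$. If this value is positive, then $y=x+t\nabla w(x)$ and the matrix $\mathrm{Id}+tD^2w(x)$ is non-negative, with trace $N-t$. Its determinant is at most $(1-t/N)^N$. The area formula then gives
\[
\frac12\int_\Omega d_\Omega^2\,dy=\int_0^N\!\!\int_\Omega\phi_y'(t)\,dy\,dt\le\int_0^N\Big(1-\frac tN\Big)^Ndt\int_\Omega w\,dx=\frac{N}{N+1}\,T(\Omega).
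\]
\end{rem}

\end{document}
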